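# When is the minimal criterion set for n-universality unique?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the minimal criterion set for $n$-universality of positive definite integral lattices is unique exactly when $n\in\{1,2,6,7,8\}$. The cases $3\le n\le 7$ were open. We give explicit minimal criterion sets for $n=4,6,7$. In rank 4, the set conjectured by Kim, Lee and Oh is a minimal criterion set but, contrary to their conjecture, not the only one.

## 1. Introduction

A *lattice* is a positive definite $\mathbb Z$-lattice with integral Gram matrix. Let $\Phi_n$ be the set of isometry classes of lattices of rank $n$. A lattice is *$n$-universal* if it represents every member of $\Phi_n$. A set $S\subset\Phi_n$ is an *$n$-criterion set* if every lattice representing all of $S$ is $n$-universal. "Minimal" refers to inclusion.

Kim, Kim and Oh [KKO2] proved the following **finiteness theorem**: every $S\subset\Phi_n$ has a finite subset $S_0$ such that any lattice representing all of $S_0$ represents all of $S$. They asked when a minimal $S_0$ is unique. For the basic case $S=\Phi_n$, the following was known.

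- The minimal criterion set is unique for $n=1$ (Conway–Schneeberger, Bhargava [B]), for $n=2$ ([KKO1], Kominers [K1]) and for $n=8$ (Oh [Oh], Kominers [K2]).
- It is not unique for $n\ge9$ (Kim–Lee–Oh [KLO]).

The same state of knowledge is recorded in [KKR] and [P]. According to [KLO, §2], no explicit minimal criterion set was known for $n\ne1,2,8$.

**Theorem A.** *The minimal $n$-criterion set is not unique for $n=3,4,5$, and is unique for $n=6,7$. Hence it is unique if and only if $n\in\{1,2,6,7,8\}$.*

Let $I_n=\mathbb Z^n$, and let $A_n,D_n,E_n$ be the root lattices. Write $[a,b,c]$ for the lattice with Gram matrix $\begin{pmatrix}a&b\\b&c\end{pmatrix}$. Put $H=[2,1,3]$ and
$$J=\begin{pmatrix}2&-1&1&1\\-1&2&0&0\\1&0&4&-1\\1&0&-1&4\end{pmatrix},\qquad X_n=\{x\in I_{n+1}:x_1+\dots+x_n=2x_{n+1}\}.$$
The determinants of $J$ and $X_n$ are $25$ and $n+4$.

**Theorem B.**

1. *Both $\{I_4,\,A_4,\,A_2\perp A_2,\,A_2\perp H\}$ and $\{I_4,\,A_4,\,A_2\perp A_2,\,J\}$ are minimal $4$-criterion sets.*
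2. *$\{I_6,E_6,A_6,X_6\}$ is the unique minimal $6$-criterion set.*
3. *$\{I_7,E_7,X_7\}$ is the unique minimal $7$-criterion set.*

It was conjectured in [KLO, §2] that the first set in (1) is the unique minimal $4$-criterion set. For $n=3,5$ we prove non-uniqueness without exhibiting the minimal sets.

**Method and credit.** Kala, Krásenský and Romeo [KKR] proved uniqueness in rank one over totally real fields. Their idea is to study *critical* elements, those that are the sole exception of some lattice. They produce such a lattice by adjoining orthogonal summands that cannot help to represent the chosen element. They note that their argument breaks down in higher rank.

We show that orthogonal enlargement still produces enough critical lattices in ranks 6 and 7. In ranks 3, 4 and 5, certain exceptions cannot be separated from one another, and this forces non-uniqueness.

Related constructions appear in [K2], [KLO] and [CO]. We claim no novelty for the auxiliary universal lattices in Lemma 3, or for $E_6\perp I_7$ and $E_7\perp I_6$; see [Oh]. To our recollection, $X_7$ also appears in [Oh] as an exception of $E_7\perp I_7$.

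## 2. Critical lattices

Call $\ell\in\Phi_n$ *critical* if some lattice, called a *witness*, represents every member of $\Phi_n$ except $\ell$. Let $\mathcal C_n$ be the set of critical lattices. The next lemma is essentially [CO, Proposition 2.1].

**Lemma 1.** (a) *$\ell$ is critical if, for each finite $F\subset\Phi_n\setminus\{\ell\}$, some lattice represents $F$ but not $\ell$.*

(b) *$\mathcal C_n$ is finite and lies in every criterion set. The minimal criterion set is unique if and only if $\mathcal C_n$ is a criterion set.*

*Proof.* For (a), apply the finiteness theorem to $\Phi_n\setminus\{\ell\}$.

For (b), $\ell$ is non-critical exactly when $\Phi_n\setminus\{\ell\}$ is a criterion set. So $\mathcal C_n$ is the intersection of all criterion sets. Every criterion set contains a finite one, and hence a minimal one. The claims follow. ∎

## 3. Tools

We write $B$ for the inner product, $Q(v)=B(v,v)$ for the norm, $dL$ for the determinant and $L^\#$ for the dual. A *root* is a vector of norm 2. For $w\ge1$, $D_w$ is the even sublattice of $I_w$, so $D_3=A_3$.

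A *form* is a positive semidefinite quadratic form on $\mathbb Z^n$ with integral matrix. *Linear forms* have integer coefficients. We write $q\to L$ if $q=Q\circ\phi$ for a homomorphism $\phi:\mathbb Z^n\to L$, and we regard lattices as forms. If $q_1\to L_1$ and $q_2\to L_2$, then $q_1+q_2\to L_1\perp L_2$. For a prime $p$, the space
$$\operatorname{Ann}_p(\phi)=\{v\in L/pL:B(v,\phi(\cdot))\equiv0 \bmod p\}$$
has dimension at least $\operatorname{rank}L-n$.

We use the following standard facts; see [CS] and [OM].

**(F1)** Every lattice is $I_k\perp L'$ with $\min L'\ge2$. In an orthogonal sum of $I_k$ and lattices of minimum at least 2, each irreducible root sublattice lies in one summand. In $I_k$, the orthogonal complements of $A_1$, $\langle3\rangle$ and $A_2$ are respectively $I_{k-2}\perp A_1$, $I_{k-3}\perp A_2$ and $I_{k-3}\perp\langle3\rangle$. No $I_k$ represents $E_6$. By determinants, $A_n\not\to I_n$ for $n=2,4,5,6$.

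**(F2)** Every integral lattice in $\mathbb QI_N$ lies in a unimodular lattice of rank $N$. For $N\le10$ this is $I_N$ or $E_8\perp I_{N-8}$. A positive definite rational space embeds in every positive definite rational space of dimension larger by three. So for $n=6,7$, every form of rank at most $n$ is represented by $I_{n+3}$ or by $E_8\perp I_{n-5}$.

**(F3)** A form of rank $n\le5$ is represented by $I_{n+3}$ (Mordell, Ko [Ko]). A form of rank 6 that is a sum of squares of linear forms is represented by $I_{10}$ (Kim–Oh [KO]).

**(F4)** Each nonzero class of $E_8/2E_8$ contains a vector of norm 2 or 4. Each nonzero class of $E_8/3E_8$ contains a primitive vector of norm 2, 4, 6 or 8. For primitive $v$, the sublattice $\{x:B(x,v)\equiv0\bmod p\}$ is as follows.

| $(p,Q(v))$ | $(2,2)$ | $(2,4)$ | $(3,6)$ | $(3,8)$ |
|---|---|---|---|---|
| sublattice | $E_7\perp A_1$ | $D_8$ | $E_6\perp A_2$ | $A_8$ |

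**(F5)** Each nonzero class of $E_6/2E_6$ contains a vector of norm 2 or 4. The corresponding sublattices of index 2 are, respectively, $A_5\perp A_1$ and the even sublattice of $I_5\perp\langle3\rangle$. Every vector of $E_6$ of norm $\equiv2\bmod3$ is congruent to a root modulo $3E_6^\#$. All maximal even lattices on $\mathbb QE_6$ are isometric to $E_6$. In particular, $E_6$ represents every even form of rank at most 3.

**(F6)** A subspace of $\mathbb F_p^N$ of dimension at least 2 has a nonzero vector of Hamming weight at most $pN/(p+1)$. This follows by averaging over a plane.

The next lemma lets us trade squares for root lattices.

**Lemma 2.** *Let $x_1,\dots,x_w,y$ be linear forms, $s=\sum x_i$ and $\sigma=\sum x_i^2$. Put $E_5=D_5$.*

- (a) *If $s\equiv0\bmod2$, then $\sigma\to D_w$.*
- (b) *If $s\equiv y\bmod2$ and $w=5$, then $\sigma+3y^2\to E_6$.*
- (c) *If $s\equiv0\bmod3$ and $w\le k$, where $k\in\{5,6,7\}$, then $\sigma\to E_k\perp I_1$.*
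- (d) *If $s\equiv y\bmod3$, then $\sigma+2y^2\to A_5\perp I_1$ for $w\le4$, and $\sigma+2y^2\to E_7\perp I_1$ for $w\le7$.*
- (e) *For a root $r\in E_6$, the form $Q+B(\cdot,r)^2$ on $E_6$ is represented by $I_6$.*

*Proof.* Part (a) is clear, and (b) follows from (F5). In (c) and (d) we may append zero forms to make $w$ maximal.

Equip $\{x\in\mathbb Z^k:3\mid s\}$ with the form $\sigma-(s/3)^2$. The vectors $e_i-e_{i+1}$ and $-(e_1+e_2+e_3)$ form a basis whose Gram matrix is the Cartan matrix of $E_k$. This proves (c). For $k=6$, the root $r=(1,\dots,1)$ satisfies $B(x,r)=s/3$. All roots of $E_6$ are conjugate, so (e) follows.

For (d), equip $\{(x,y):s\equiv y\bmod3\}$ with the form $\sigma+2y^2-((s+2y)/3)^2$. Take the basis vectors above together with $-(e_1,1)$. For $w=4$ this gives the Cartan matrix of $A_5$. For $w=7$ it gives the affine Cartan matrix of $E_7$, and the quotient by the radical is $E_7$. ∎

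**Lemma 3.** *$I_5\perp A_1$ and $I_5\perp\langle3\rangle$ are 3-universal. $I_6\perp A_1$ and $I_5\perp A_2$ are 4-universal. $I_7\perp A_1$ is 5-universal.*

*Proof.* For the first four, apply (F3) to $\ell\perp A_1$, $\ell\perp A_2$ or $\ell\perp\langle3\rangle$, and take complements by (F1).

For the last, it suffices to show $\ell\perp A_1\to I_9$ when $\ell$ has rank 5. By (F2), we may assume that $\ell\perp A_1$ embeds in $E_8\perp I_1$. Let $\phi$ be its projection to $E_8$, and let $r\in E_8$ generate $A_1$. Then $\operatorname{Ann}_2(\phi)$ contains $r$ and another nonzero class $v$, and $B(v,r)$ is even. One of $v$ and $v+r$ has norm divisible by 4. By (F4), $\ell\perp A_1\to D_8\perp I_1\subset I_9$. ∎

Call a positive integer $D$ *bad* if $-D$ is a square in $\mathbb Q_p$ for some prime $p\mid2D$. The bad integers up to 46 are
$$7,\ 15,\ 18,\ 23,\ 25,\ 28,\ 31,\ 39,\ 45.$$

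**Lemma 4.** *Let $M$ be $I_5$, $I_4\perp A_1$, $I_3\perp A_2$ or $I_5\perp A_2$. Let $\ell\not\to M$ be a lattice of rank $\operatorname{rank}M-2$. Then there is a prime $p\mid 2\,d\ell\,dM$ such that $\mathbb Q_p\ell\not\to\mathbb Q_pM$ and $-d\ell\,dM$ is a square in $\mathbb Q_p$. In particular, $d\ell\,dM$ is bad.*

*Proof.* The lattice $M$ is the complement of a vector of norm $t\le3$ in some $I_N$ with $N\le8$, and $t=3$ if $N=8$. If $\mathbb Q\ell\to\mathbb QM$, then (F2) gives $\ell\perp\langle t\rangle\to I_N$, so $\ell\to M$.

By Hasse–Minkowski there is therefore an obstruction at some prime $p$, which must divide $2\,d\ell\,dM$. In codimension two, a local obstruction requires $-d\ell\,dM$ to be a square [OM, 63:21]. ∎

## 4. Rank four

**Proposition 5.** *$I_4\perp A_4$ is 4-universal.*

*Proof.* Let $q$ be a form in four variables.

First suppose that $5y^2\le4q$ for some nonzero linear form $y$, which we may take primitive. With a new variable $t$, the form
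$$q-y^2+2yt+4t^2=(q-\tfrac54y^2)+(2t+\tfrac12y)^2$$
has rank at most 5. By (F3) it equals $\sum_{i=1}^8(x_i+u_it)^2$, so
$$\sum u_i^2=4,\qquad \sum u_ix_i=y,\qquad \sum x_i^2=q-y^2.$$
As $y$ is primitive, no $u_i$ is $\pm2$. After a signed permutation, $y=x_1+\dots+x_4$. Then $x_1^2+\dots+x_4^2+y^2\to A_4$, and so $q\to A_4\perp I_4$.

Now suppose there is no such $y$. By Lemma 3, $q\to I_5\perp A_2$. Each coordinate $y$ of $A_2\subset\mathbb Z^3$ satisfies $\frac32y^2\le q$, so it vanishes. Thus $q=\sum_{i=1}^5x_i^2$. Choose a nontrivial relation $\sum a_ix_i=0$, numbered so that $|a_5|$ is largest. Cauchy–Schwarz gives $x_5^2\le4\sum_{i\le4}x_i^2$, that is, $5x_5^2\le4q$. Hence $x_5=0$ and $q\to I_4$. ∎

**Lemma 6.** *Let $Y=A_2\perp H$ or $Y=J$. Then $Y\to I_3\perp H$, and $Y\not\to I_6\perp M$ whenever $\min M\ge3$.*

*Proof.* The first claim is clear for $A_2\perp H$. For $J$, use the vectors $e_1-e_2,\ e_2-e_3,\ e_1+w_1,\ e_1+w_2$, where $w_1,w_2$ is the given basis of $[3,-2,3]\cong H$.

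Suppose $Y\subset I_6\perp M$. We may assume that its first two basis vectors are $e_1-e_2$ and $e_2-e_3$. We claim that the complement $I_3\perp M$ of $e_1,e_2,e_3$ represents $H$. This is clear for $A_2\perp H$, since a vector of norm at most 3 orthogonal to $A_2$ is either $\pm(e_1+e_2+e_3)$ or lies in that complement.

For $J$, the components of the last two basis vectors along $e_1,e_2,e_3$ must each be $e_1$ or $-e_2-e_3$. Their remaining components have Gram matrix $[3,-2,3]$, $[3,-1,2]$, $[2,-1,3]$ or $[2,-3,2]$. The last is indefinite, and the others are isometric to $H$. This proves the claim.

Since $\min M\ge3$, both basis vectors of $H$ must lie in $I_3$. But in $I_3$, vectors of norms 2 and 3 have even inner product. ∎

*Proof of Theorem B(1).* Let $L=I_k\perp L'$, with $\min L'\ge2$, represent $I_4$, $A_4$, $A_2\perp A_2$ and $Y$.

- If $k=4$, then $A_4\to L'$.
- If $k=5$, then $A_2\to L'$.
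- If $k=6$, then $A_1\to L'$ by Lemma 6.

In these cases $L$ is 4-universal by Proposition 5 or Lemma 3. For $k\ge7$ use (F3).

For minimality, consider
$$A_4\perp A_2\perp A_2\perp Y,\qquad I_4\perp A_2\perp H,\qquad I_5\perp H,\qquad I_6.$$
Among the four listed lattices, these miss exactly $I_4$, $A_4$, $A_2\perp A_2$ and $Y$, respectively. ∎

## 5. Rank three

Call a ternary lattice *exceptional* if it is not represented by any $I_5\perp M$ with $\min M\ge4$.

The lattice $I_1\perp[2,1,4]$ is exceptional. Otherwise $[2,1,4]\to I_4\perp M$, and both basis vectors must lie in $I_4$. There, vectors of norms 2 and 4 have even inner product.

The lattice $\langle2,3,3\rangle$ is also exceptional. It would have to lie in $I_5$, but $A_1\perp I_3$ has no two orthogonal vectors of norm 3.

**Proposition 7.** *Every exceptional $\ell$ is represented by both $I_4\perp A_1$ and $I_3\perp A_2$.*

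*Proof.* We show that $d\ell\in\{7,18,25,28,39\}$. For these values neither $2d\ell$ nor $3d\ell$ is bad, so Lemma 4 finishes the proof.

*A decomposition.* Let $v\in\ell$ be a minimal vector. Its norm $a$ is at most 3. The projection of $\ell$ to $v^\perp$ has an obtuse superbase $u_1,u_2,u_3$. This means that the $u_i$ generate it, their sum is zero, and $\pi_k=-B(u_i,u_j)\ge0$ for $\{i,j,k\}=\{1,2,3\}$.

After reordering and possibly negating $v$, we can choose lifts $w_i\in\ell$ of the $u_i$ such that $(B(w_i,v))_i$ is one of:

- type 0: $(0,0,0)$;
- type 1: $(0,1,-1)$, with $a\ge2$;
- type 2: $(1,1,1)$, with $a=3$.

Define $\psi:\ell\to I_a$ by $\psi(v)=e_1+\dots+e_a$, sending $(w_1,w_2,w_3)$ to $(0,0,0)$, $(0,e_1,-e_1)$ or $(e_1,e_2,e_3)$ according to the type. Then $v$ lies in the radical of $g=Q-Q\circ\psi$. Comparing inner products of the $w_i$ gives
$$g=m_1y_1^2+m_2y_2^2+m_3y_3^2,\qquad m_k=\lfloor\pi_k\rfloor\ge0,$$
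where $y_k$ is a primitive linear form vanishing on $v$ and $w_k$.

The fractional parts of $(\pi_1,\pi_2,\pi_3)$ are $(0,0,0)$, $(1-\frac1a,0,0)$ and $(\frac13,\frac13,\frac13)$ in the three types. Put $\Delta=m_1m_2+m_2m_3+m_3m_1$ and $\Sigma=m_1+m_2+m_3$. Since $d\ell=a(\pi_1\pi_2+\pi_2\pi_3+\pi_3\pi_1)$, the three types give
$$d\ell=a\Delta,\qquad d\ell=a\Delta+(a-1)(m_2+m_3),\qquad d\ell=3\Delta+2\Sigma+1.\tag{1}$$

Let $m\le m'\le m''$ be the $m_k$ in increasing order. If $m+m'\ge4$, then $g$ defines a binary lattice of minimum at least 4, and $\ell$ is not exceptional. So $m+m'\le3$.

*The case $m''\ge4$.* Let $q_t$ be the form $Q\circ\psi+g$ with $m''$ replaced by $t$. For $0\le t\le m''-4$ and for $t=m''$, we have $q_t\not\to I_5$. Its determinant is then nonzero by (F3), and bad by Lemma 4.

Since $q_0$ is a sum of $a+m+m'$ squares, we get $a=3$ and $m+m'=3$. By (1), $\det q_0\in\{0,6,7,8,10,12,13\}$. Only 7 is bad, and it occurs only in type 2 with $(m,m')=(0,3)$. Then $\det q_t=11t+7$. As 29 is not bad, $m''\le5$. But 51 and 62 are not bad either, a contradiction.

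*The case $m''\le3$.* By Lemma 4, $d\ell$ is bad. If $a=1$, then $d\ell=\Delta\le11$, so $d\ell=7$.

Let $a\ge2$. We have $\Sigma\ge6-a$ because $\ell\not\to I_5$. We also have $m+m'\ge a-1$, because $a\le Q(w_k)\le m_i+m_j+1$. Formula (1) leaves these determinants.

| $(m,m',m'')$ | $a=2$ | $a=3$ |
|---|---|---|
| $(0,1,3)$ | 6, 7, 9, 10 | none |
| $(0,2,2)$ | 8, 10, 12 | 12, 16, 20, 21 |
| $(0,2,3)$ | 12, 14, 15, 17 | 18, 22, 24, 28, 29 |
| $(0,3,3)$ | 18, 21, 24 | 27, 33, 39, 40 |
| $(1,1,1)$ | none | 9, 13, 16 |
| $(1,1,2)$ | 10, 12, 13 | 15, 19, 21, 24 |
| $(1,1,3)$ | 14, 16, 18 | 21, 25, 29, 32 |
| $(1,2,2)$ | 16, 19, 20 | 24, 30, 32, 35 |
| $(1,2,3)$ | 22, 25, 26, 27 | 33, 39, 41, 43, 46 |

The bad entries are 7, 15, 18, 25, 28 and 39. The entry 15 with $a=2$ has $g\to\langle2,3\rangle\to I_3$, so $\ell\to I_5$. The entry 15 with $a=3$ is $\langle3\rangle\perp H$, whose minimum is 2. Both are excluded. ∎

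*Proof of Theorem A for $n=3$.* Suppose that $\ell$ is critical and exceptional, with witness $L=I_k\perp L'$, where $\min L'\ge2$. Then $L$ represents $I_3$, $A_2\perp I_1$ and $A_2\perp A_1$, since these lie in $I_5$ and so differ from $\ell$. It also represents at least one of the two exceptional lattices exhibited above.

- If $k=3$, then $A_2\to L'$. If $k=4$, then $A_1\to L'$. In both cases $\ell\to L$ by Proposition 7.
- If $k=5$, then $\min L'\le3$, and $\ell\to L$ by Lemma 3.
- If $k\ge6$, then $\ell\to L$ by (F3).

Each case is a contradiction, so no critical lattice is exceptional. As $\mathcal C_3$ is finite, a single $I_5\perp M$ with $\min M\ge4$ represents all of it. This lattice is not 3-universal. Apply Lemma 1(b). ∎

## 6. Rank five

**Proposition 8.** *If $\ell$ has rank 5 and $\ell\not\to I_7\perp\langle3\rangle$, then $\ell\to I_4\perp A_5$ and $\ell\to I_6\perp A_2$.*

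*Proof.* By (F1), $\ell\perp A_2\not\to I_{10}$. So it embeds in $E_8\perp I_2$, and $\ell\to E_6\perp I_2$. Write the form of $\ell$ as $Q\circ\phi+z_1^2+z_2^2$, with $\phi:\mathbb Z^5\to E_6$. By (F5) and the hypothesis,

$(*)$ every nonzero class in $\operatorname{Ann}_2(\phi)$ has norm $\equiv2\bmod4$.

Such a class exists, so $\ell\to A_5\perp A_1\perp I_2\to A_5\perp I_4$.

Suppose that $\ell\not\to I_6\perp A_2$. Let $\ell_1$ be the image of $\phi+z_1e$ in $E_6\perp\mathbb Ze$, where $Q(e)=1$. Then
$$\ell_1\not\to I_6\perp\langle3\rangle,\qquad \ell_1\not\to I_5\perp A_2.$$
By Lemma 3, $\ell_1$ has rank 5. Let $Z$ be the rational plane orthogonal to it. The lattices $E_6\perp I_1$ and $I_5\perp A_2$ have determinant 3 and are isometric over $\mathbb Q_p$ for $p\ge5$. Lemma 4 therefore shows that $Z$ is hyperbolic over $\mathbb Q_2$ or over $\mathbb Q_3$.

*Step 1: $Z$ is not hyperbolic over $\mathbb Q_2$.* Otherwise there is a primitive isotropic vector $v+te\in(E_6\perp\mathbb Ze)\otimes\mathbb Z_2$ orthogonal to $\ell_1$. Since $E_6$ is even, $t$ is even. So $v$ gives a nonzero class of $\operatorname{Ann}_2(\phi)$ with norm divisible by 4. This contradicts $(*)$.

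*Step 2: $e$ is orthogonal to $Z$.* Otherwise the hyperbolic plane $Z\otimes\mathbb Q_3$ contains an isotropic vector $v+e$ with $v\in\mathbb Q_3E_6$. Then
$$Q(v)=-1,\qquad B(v,\phi(\cdot))=-z_1.$$
Thus $v$ and the image of $\phi$ span an integral $\mathbb Z_3$-module, which lies in a maximal lattice on $\mathbb Q_3E_6$. Replace $E_6$ at the prime 3 by this maximal lattice. By (F5) we obtain a lattice $E\cong E_6$ containing the image of $\phi$, with $v\in E\otimes\mathbb Z_3$.

By (F5) again, there is a root $r\in E$ with $B(r,\phi(\cdot))\equiv-z_1\bmod3$. The vector $u=r+e$ has norm 3, and $B(u,\ell_1)\subset3\mathbb Z$. Hence
$$\ell_1\subset\mathbb Zu\perp\{x-B(x,r)e:x\in E\}.$$
Lemma 2(e) gives $\ell_1\to\langle3\rangle\perp I_6$, a contradiction.

*Step 3: a 2-adic contradiction.* By Step 2, $Z\cap E_6$ is a primitive binary sublattice orthogonal to the image of $\phi$. By $(*)$, it is $[2a,b,2c]$ with $a,b,c$ odd, and so it is isometric to $A_2$ over $\mathbb Z_2$. Thus, over $\mathbb Q_2$ and for some $\tau$,
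$$I_7\perp\langle3\rangle\cong E_6\perp I_2\cong\ell\perp A_2\perp\langle\tau\rangle.$$

On the other hand, $\ell\perp\langle3\rangle\not\to I_9$, so it embeds in $E_8\perp I_1$. Some primitive binary sublattice of $E_8$ is orthogonal to it. None of the three nonzero classes of this sublattice modulo 2 has norm divisible by 4, for otherwise (F4) gives $\ell\perp\langle3\rangle\to D_8\perp I_1\subset I_9$. So this sublattice is also $A_2$ over $\mathbb Z_2$.

Rationally, $E_8\perp I_1\cong I_6\perp A_2\perp\langle3\rangle$. Cancelling $\langle3\rangle$ gives, over $\mathbb Q_2$ and for some $\tau'$,
$$I_6\perp A_2\cong\ell\perp A_2\perp\langle\tau'\rangle.$$
Determinants show that $\langle\tau\rangle\cong\langle\tau'\rangle$. Witt cancellation now gives $\langle1,3\rangle\cong A_2$ over $\mathbb Q_2$. This is false, since the nonzero values of $x^2+3y^2$ have even 2-adic valuation. ∎

*Proof of Theorem A for $n=5$.* Put $Y_1=A_2\perp A_2\perp A_1$ and $Y_2=A_2\perp H\perp I_1$. By (F1) and Lemma 6, neither is represented by $I_7\perp M$ when $\min M\ge3$.

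Suppose that $\ell$ is critical and $\ell\not\to I_7\perp\langle3\rangle$. Let $L=I_k\perp L'$ be a witness, with $\min L'\ge2$. It represents $I_5$, $A_5$ and $A_2\perp A_2\perp I_1$, which lie in $I_7$. It also represents at least one of $Y_1,Y_2$.

- If $k=5$, then $A_5\to L'$. If $k=6$, then $A_2\to L'$. In both cases $\ell\to L$ by Proposition 8.
- If $k=7$, then $A_1\to L'$, and $\ell\to L$ by Lemma 3.
- If $k\ge8$, then $\ell\to L$ by (F3).

Each case is a contradiction. So $I_7\perp\langle3\rangle$ represents all of $\mathcal C_5$, but it is not 5-universal. Apply Lemma 1(b). ∎

## 7. Ranks six and seven

Throughout this section $n\in\{6,7\}$. By Lemma 1(b), it suffices to show that the sets in Theorem B(2) and B(3) consist of critical lattices and are criterion sets.

### 7.1. Criticality

Write $X_n=A_{n-1}+\mathbb Zv$, where $v=e_1+e_2+e_{n+1}$ has norm 3.

**Lemma 9.** *If $X_n\subset I_n\perp L'$ with $\min L'\ge2$, then $A_{n-1}\subset L'$, and the $I_n$-component of $v$ has norm at most 1.*

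*Proof.* If $A_{n-1}\subset I_n$, we may assume that this is the standard embedding. The $I_n$-component of $v$ is then $e_1+e_2+t(e_1+\dots+e_n)$. Its norm is at most 3, so $t=0$. This leaves a component of norm 1 in $L'$, which is impossible.

So $A_{n-1}\subset L'$. The $L'$-component of $v$ is then nonzero, and has norm at least 2. ∎

**Proposition 10.** *The lattices in Theorem B(2) and B(3) are critical.*

*Proof.* We use Lemma 1(a). Let $\ell$ be one of them. Let $I_{k_j}\perp M_j$, with $\min M_j\ge2$, be finitely many other members of $\Phi_n$.

For $\ell=I_n$, take the orthogonal sum of $I_{n-1}$ and all the $M_j$.

Otherwise let $L$ be the orthogonal sum of $I_n$ and all the $M_j\not\cong D_n$. Since $D_n\subset I_n$, it represents all the given lattices. We show that $\ell\not\to L$. Note that $d\ell\in\{2,3,7,10,11\}$ is squarefree, so $\ell$ embeds neither in $I_n$ nor in any $M_j$. By (F1), this settles $E_n$ and $A_6$.

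Suppose $X_n\subset L$. By Lemma 9 and (F1), $A_{n-1}$ lies in a summand $M_j$. The component of $v$ in $M_j$ has norm 2 or 3, so $M_j$ contains $D_n$ or $X_n$. The second case was just excluded. In the first, $M_j$ is $D_n$ or $I_n$, and both are excluded. ∎

### 7.2. Forms from which no $2y^2$ can be subtracted

A *pure relation mod $p$* among linear forms $x_i$ is a nonzero vector $(c_i)$ over $\mathbb F_p$ with $\sum c_ix_i\equiv0$. For $p=2,3$, we may change the signs of the $x_i$ to make all nonzero $c_i$ in a given relation equal to 1.

**Lemma 11.** *Let $q$ be a form in $n$ variables such that no nonzero linear form $y$ satisfies $2y^2\le q$. Then $q$ is represented by $E_n\perp I_n$, by $A_n$ or by $X_n$.*

*Proof.* First suppose $q\not\to I_{n+3}$. Then $q\to E_8\perp I_{n-5}$; let $\phi$ be the projection to $E_8$. By (F4), every nonzero class of $\operatorname{Ann}_2(\phi)$ contains a root. So we find one such root if $n=7$, and two spanning $A_2$ if $n=6$. For each of these roots $r$, the linear form $y=B(r,\phi(\cdot))/2$ satisfies $2y^2\le q$, so it vanishes. Thus $q\to E_n\perp I_{n-5}$.

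Now let $q=\sum_{i=1}^Nx_i^2$, with all $x_i\ne0$ and $N\le n+3$. Suppose $q\not\to E_n\perp I_n$, so that $N\ge n+1$.

A pure relation mod 2 cannot have weight 1 or 2, because $x_i/2$, or both of $(x_i\pm x_j)/2$, would then vanish. A weight $w$ with $3\le w\le n-1$ would give $q\to D_{n-1}\perp I_n\subset E_n\perp I_n$. So all weights are at least $n$. If $N\ge n+2$, this contradicts (F6) applied to the first $n+2$ forms. Hence $N=n+1$.

A pure relation mod 3 cannot have weight 1, because $x_i/3$ would vanish. Weights $2,\dots,n$ are excluded by Lemma 2(c).

Pure relations exist modulo both primes. So, after a signed permutation,
$$\lambda=x_1+\dots+x_n+\varepsilon x_{n+1}\equiv0\bmod6\quad\text{with }\varepsilon\in\{1,-2\}.$$
Since $\lambda^2\le11q$, we have $2(\lambda/6)^2\le q$. Hence $\lambda=0$, and $q\to A_n$ or $q\to X_n$. ∎

In the remaining case, $q=q'+2y^2$ for a form $q'$ and a primitive linear form $y$. Given linear forms $x_1,\dots,x_N$, a *relation mod $p$* is now a nonzero $(c_i)$ with $\sum c_ix_i\in\mathbb F_py$. It is *mixed* if it is not pure. Since $y\not\equiv0\bmod p$, the relations and zero form a space of dimension at least $N-n+1$.

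### 7.3. Rank seven

**Proposition 12.** *Every form $q$ in seven variables is represented by $E_7\perp I_7$ or by $X_7$.*

*Proof.* Since $A_7\subset E_7$, Lemma 11 lets us assume $q=q'+2y^2$ as above. By (F2) and (F4), $q'\to E_7\perp A_1\perp I_2$ or $q'\to I_{10}$. In the first case $q\to E_7\perp I_4$. So let $q=\sum_{i=1}^{10}x_i^2+2y^2$.

The relations mod 3 span a space of dimension at least 4. In a row-reduced basis, each vector has weight at most 7, and the sum of all the basis vectors has weight at least 4.

Some relation has weight $w$ with $4\le w\le7$. Indeed, otherwise the vectors of weight at most 3 would be closed under addition and would include the basis, which is impossible.

Apply Lemma 2(c) or (d) to this relation.

- If it is mixed, then $q\to E_7\perp I_{11-w}$.
- If it is pure and $w\le5$, then $q\to D_5\perp A_1\perp I_7$.
- If it is pure and $w\ge6$, then $q\to E_7\perp A_1\perp I_5$.

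Since $D_5\perp A_1\subset E_7$, each of these lattices embeds in $E_7\perp I_7$. ∎

By (F1), a lattice representing $I_7$ and $E_7$ contains $I_7\perp E_7$. This proves Theorem B(3).

### 7.4. Rank six

**Lemma 13.** *Every form $q$ in six variables is represented by $D_5\perp I_6$, by $A_3\perp I_7$, or by $E_6\perp N$ for some lattice $N$ of rank at most 4. In particular, $E_6\perp I_7$ is 6-universal.*

*Proof.* First suppose that $q$ is a sum of squares. By (F3), $q=\sum_{i=1}^{10}x_i^2$. By Lemma 2(a), it suffices to find a pure relation mod 2 of weight 3, 4 or 5.

Suppose there is none. Then zero and the pure relations of weight at most 2 form a subspace $S$, of dimension at most 2. Choose two coordinates onto which $S$ projects injectively. The pure relations vanishing at these coordinates span a subspace of $\mathbb F_2^8$ of dimension at least 2. By (F6), one of them has weight at most 5. It is not in $S$, a contradiction.

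Now suppose that $q$ is not a sum of squares. By (F2) and (F4), $q\to E_7\perp A_1\perp I_1$. So
$$q=Q\circ\phi+2u^2+z^2,$$
where $\phi$ maps into the complement of a root $r_1\in E_8$, and $Q\circ\phi$ is not a sum of squares. It suffices to show that $Q\circ\phi\to E_6\perp N_0$ with $N_0$ binary.

All nonzero classes of $\operatorname{Ann}_2(\phi)$ contain roots, and $r_1$ is one of them. So there is another such root $r_2$ with $B(r_1,r_2)=-1$.

If $\operatorname{Ann}_3(\phi)$ has a nonzero isotropic class, then $Q\circ\phi\to E_6\perp A_2$ by (F4), and we are done. Otherwise take a nonzero $v\in\operatorname{Ann}_3(\phi)$ orthogonal to $r_1$ mod 3. Neither $v$ nor $v+r_1$ is isotropic, so $Q(v)\equiv2\bmod3$. A primitive representative of norm 8 is excluded, because $A_8\subset I_9$. So $v$ is represented by a root $r_3$, and $r_3\perp r_1$. After changing its sign, $B(r_2,r_3)\in\{0,-1\}$.

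Writing $\xi=\phi(\cdot)$, we have linear forms $b,c$ with
$$B(\xi,r_1)=0,\qquad B(\xi,r_2)=2b,\qquad B(\xi,r_3)=3c.$$
The Weyl group is transitive on root triples with each of these two Gram matrices. So we may choose coordinates in $E_8=D_8^+$ as follows.

If $B(r_2,r_3)=0$, take $r_1=e_7+e_8$, $r_2=-\frac12\sum_{i=1}^8e_i$ and $r_3=e_7-e_8$. Then $\xi_7=-\xi_8=3c/2$ and $\sum_{i\le6}\xi_i=-4b$. The forms $\xi_i+b+c/2$ are integral, and
$$Q(\xi)=\sum_{i=1}^6(\xi_i+b+c/2)^2+b^2+(b-c)^2+2c^2.$$
This is a sum of squares, a contradiction.

If $B(r_2,r_3)=-1$, take $r_1=e_7-e_8$, $r_2=e_6-e_7$ and $r_3=e_7+e_8$. Then $\xi_7=\xi_8=3c/2$ and $\xi_6=2b+3c/2$. The vector
$$\xi'=\xi-(2b+2c)e_6-2ce_7-2ce_8$$
lies in $\{r_1,r_2\}^\perp\cong E_6$, and $Q(\xi)=Q(\xi')+4b^2+6bc+6c^2$. So $N_0=[4,3,6]$ works. ∎

**Proposition 14.** *Every form $q$ in six variables is represented by $L_0=I_6\perp E_6\perp A_6$ or by $X_6\perp A_3\perp I_4$.*

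*Proof.* By Lemma 11, assume $q=q'+2y^2$ with $y$ primitive. Apply Lemma 13 to $q'$. If $q'\to D_5\perp I_6$, then clearly $q\to L_0$. If $q'\to E_6\perp N$, then Proposition 5 gives $q\to E_6\perp A_4\perp I_6\subset L_0$.

So let $q=f+g$, where
$$g\to A_3,\qquad f=x_0^2+\dots+x_6^2+2y^2.$$
Since $A_3\perp A_2\subset A_6$, we may assume
$$f\not\to E_6\perp I_6\perp A_2.\tag{2}$$
This rules out the following relations of weight $w$.

| Relation | Part of Lemma 2 | $f$ is represented by |
|---|---|---|
| mod 2, pure, $1\le w\le5$ | (a) | $D_5\perp I_{7-w}\perp A_1$ |
| mod 2, mixed, $2\le w\le4$ | (a), adjoining $y$ | $D_5\perp I_{8-w}$ |
| mod 3, pure, $2\le w\le6$ | (c) | $E_6\perp I_{8-w}\perp A_1$ |
| mod 3, mixed, $2\le w\le4$ | (d) | $A_5\perp I_{8-w}$ |
| mod 3, mixed, $w=5$ | (c), adjoining $-y$ | $E_6\perp I_4$ |

By (F6), some relation mod 2 has weight at most 4. Hence $x_j\equiv y\bmod2$ for some $j$. There is also a pure relation $\rho$ mod 2, and its weight is at least 6.

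By (F6), some relation mod 3 has weight at most 5, and hence weight 1. Renumber so that it is supported on $x_0$. There is another relation not involving $x_0$. Its weight is not 1, since there is no relation of weight 2. So it is mixed of weight 6. After sign changes,
$$x_0\equiv\alpha y,\qquad s:=x_1+\dots+x_6\equiv y\pmod3,\qquad\alpha\in\{0,1\}.$$

*We have $j=0$.* Suppose not. Put $h=x_0/3+y$ if $\alpha=0$, and $h=(x_0-y)/3$ if $\alpha=1$. Then $h\equiv x_0+x_j\bmod2$, and Cauchy–Schwarz gives $h^2\le x_0^2+2y^2$. So $x_0^2+x_j^2+2y^2-h^2$ is an even form of rank at most 3. By (F5), $f\to E_6\perp I_6$, contrary to (2).

*The relation $\rho$ involves all of $x_1,\dots,x_6$.* Suppose not. Then the sum of five of them is congruent mod 2 to $x_0$, and hence to $z=(x_0+2\alpha y)/3$. Moreover,
$$x_0^2+2y^2-3z^2=\begin{cases}6z^2+2y^2&\text{if }\alpha=0,\\ 6\big((x_0-y)/3\big)^2&\text{if }\alpha=1.\end{cases}$$
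This form is represented by $\langle2,6\rangle\subset A_2$. Lemma 2(b) gives $f\to E_6\perp I_1\perp A_2$, contrary to (2).

It follows that $s\equiv y$ or $s\equiv0\bmod2$. Thus $s=\varepsilon y+6u$ for a linear form $u$ and some $\varepsilon\in\{1,-2\}$. Then $\sum_{i=1}^6(x_i-u)=\varepsilon y$, and
$$f=\Big(\sum_{i=1}^6(x_i-u)^2+y^2\Big)+(y+\varepsilon u)^2+(6-\varepsilon^2)u^2+x_0^2.$$
The bracket is represented by $A_6$ or by $X_6$. Since $6-\varepsilon^2\in\{5,2\}$, the rest is a sum of four squares. So $q\to A_6\perp A_3\perp I_4\subset L_0$ or $q\to X_6\perp A_3\perp I_4$. ∎

*Proof of Theorem B(2).* Let $L=I_k\perp L'$, with $\min L'\ge2$, represent $I_6$, $E_6$, $A_6$ and $X_6$. Then $k\ge6$ and $E_6\subset L'$.

If $k\ge7$, then $L$ is 6-universal by Lemma 13.

Suppose $E_7\subset L'$, and let $\ell\in\Phi_6$. As $X_7$ has no vector of norm 1, Proposition 12 gives $\ell\perp I_1\to E_7\perp I_7$. Hence $\ell\to E_7\perp I_6\subset L$.

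In the remaining case, $k=6$ and $E_6$ is a whole component of the root system of $L'$. By determinants, $A_6$ embeds in neither $I_6$ nor $E_6$. So $L'\supset E_6\perp A_6$, and $L\supset L_0$. By Proposition 14, it remains to show that $X_6\perp A_3\perp I_4\to L$.

Take $X_6=A_5+\mathbb Zv\subset L$. By Lemma 9, it is orthogonal to a copy of $I_5\subset I_6$, and $A_5\subset L'$. This $A_5$ is orthogonal to at least one $R\in\{E_6,A_6\}$, since these lie in different root components.

The projection of $v$ to $\mathbb QA_5$ has norm $4/3$. So its projection to $\mathbb QR$ is a vector of $R^\#$ of norm at most $5/3$. The nonzero possibilities are:

- for $R=E_6$, norm $4/3$, orthogonal to a copy of $D_5$;
- for $R=A_6$, norm $6/7$ or $10/7$, orthogonal to a copy of $A_4$.

In every case, $R$ contains a copy of $A_3$ orthogonal to $X_6$. Thus $X_6\perp A_3\perp I_4\to L$. ∎

This completes the proofs of Theorems A and B.
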